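# Generic simplicity and avoided crossings for electromagnetic cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The resonant frequencies of a perfectly conducting cavity $\Omega\subset\mathbb R^3$ are the numbers $k>0$ for which the system $\operatorname{curl}E=kH$, $\operatorname{curl}H=kE$ has a nonzero solution with $E$ normal to the boundary. We prove that all frequencies of a generic smooth cavity are simple, and that it suffices to deform an arbitrarily small piece of the wall. We also prove a non-crossing rule: in a generic one-parameter family of cavities, the frequencies are simple for every value of the parameter. In a generic $\ell$-parameter family their multiplicities are at most $1+\ell/2$.

These results hold for differential forms of every degree in every dimension. We also show that on a generic smooth bounded domain in $\mathbb R^n$, each Hodge Laplacian with absolute or relative boundary conditions has simple positive spectrum. The main tool is a finite hierarchy of bilinear boundary quantities that begins with the radiation pressure.

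## 1 Introduction

A basic question in spectral geometry is whether multiple eigenvalues can be removed by a small change of shape. For the Dirichlet Laplacian the answer is positive, by theorems of Micheletti [13] and Uhlenbeck [17]: a generic domain has simple spectrum. Here *generic* means outside a meagre set in the $C^\infty$ topology. The Neumann problem is treated in Henry's book [10]. Systems are harder. For the Stokes operator, generic simplicity was proved by Ortega and Zuazua [14] in the plane and by Chitour, Kateb and Long [3] in space.

To our knowledge, the question has remained open for Maxwell's equations in a perfectly conducting cavity. Lamberti and Zaccaron [11] studied the dependence of these eigenvalues on the shape and gave Hadamard-type formulas. Luzzini and Zaccaron [12] proved generic simplicity when the shape is fixed and a matrix-valued permittivity is varied inside the cavity. Greilhuber and Kepplinger [8] proved generic simplicity with respect to the shape for self-adjoint realizations of the curl operator, whose boundary conditions differ from those of a conductor. Henrot, Mazari-Fouquer, Privat and Stantejsky [9] obtained simplicity of the first Maxwell eigenvalue for certain convex domains that satisfy an optimality condition.

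The difficulty is visible in the first variation. A deformation of the wall couples two modes $(E,H)$ and $(\tilde E,\tilde H)$ through the boundary function
$$H\cdot\tilde H-E\cdot\tilde E,$$
which is the polarized radiation pressure, up to a constant. For the Dirichlet problem the corresponding function is a product of two normal derivatives, and unique continuation shows that it cannot vanish on an open set. The pressure does not factor in this way.

In this paper we place the pressure at the bottom of a finite hierarchy of *pressure forms*. The top members of the hierarchy do factor, so the members cannot all vanish (Lemma 3.2). If one level vanishes and the next does not, then the vanishing imposes infinitely many independent conditions on the domain (Proposition 4.2). Hence the domains on which the first variation degenerates form a set of infinite codimension (Theorem 4.3).

To pass from one level to the next, we differentiate along deformations of short wavelength. This is the method of rapidly oscillating solutions, due to Henry [10]. The strategy of showing that transversality fails only in infinite codimension was used by Greilhuber and Kepplinger [7] for the Laplace–Beltrami operator with a varying metric.

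In Section 5 we deduce that a generic cavity has simple spectrum, and that no two frequencies meet along a generic path of cavities (Corollary 5.3). The second statement is the non-crossing rule of von Neumann and Wigner [18]; see Arnold [1], Colin de Verdière [4] and Teytel [16] for its role in the scalar theory. Both statements follow from a multiplicity bound for families with any number of parameters (Theorem 5.2).

We work with differential forms in $\mathbb R^n$, and so we also obtain generic simplicity of the positive spectrum of every Hodge Laplacian on a Euclidean domain (Corollary 5.5). For comparison, on closed manifolds with a varying metric, generic simplicity holds in dimension three by a theorem of Enciso and Peralta-Salas [5]. It fails for coexact $2$-forms in dimension five; see Gier and Hislop [6].

## 2 Preliminaries

Throughout, $n\ge2$, and a *domain* is a bounded connected open subset of $\mathbb R^n$ with $C^\infty$ boundary. The outward unit normal is denoted by $\nu$. We identify vectors with $1$-forms and write $\iota_\xi$ for contraction with $\xi$. Forms have complex coefficients and may have mixed degree; $u_{[q]}$ is the part of $u$ of degree $q$. The symbol $\langle\cdot,\cdot\rangle$ denotes the complex **bilinear** extension of the Euclidean inner product, and $\iota_\xi$ is complex linear in $\xi$. We often use
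$$\iota_\xi(\zeta\wedge u)+\zeta\wedge\iota_\xi u=\langle\xi,\zeta\rangle u .$$
In particular, $\nu\wedge u=0$ implies $u=\nu\wedge\iota_\nu u$.

### 2.1 Cavity modes

Let $\Omega$ be a domain. Put $\delta=-\sum_j\iota_{e_j}\partial_j$ and $D=d+\delta$. Green's formula reads
$$\int_\Omega\langle d\alpha,\beta\rangle-\int_\Omega\langle\alpha,\delta\beta\rangle=\int_{\partial\Omega}\langle\nu\wedge\alpha,\beta\rangle. \tag{1}$$
For $s\ge1$, let $H^s_T$ be the space of forms of Sobolev class $H^s$ with $\nu\wedge u=0$ on $\partial\Omega$. This condition says that the pull-back of $u$ to the boundary vanishes, so it is preserved by diffeomorphisms. We use the following standard facts; see [2] and [15, Chapter 5, Section 9].

**Theorem 2.1.** *(Ellipticity of the relative boundary condition.)* The operator $D$ with domain $H^1_T$ is self-adjoint in $L^2$, has compact resolvent, and satisfies $\|u\|_{H^1}\le C(\|Du\|_{L^2}+\|u\|_{L^2})$. Its eigenforms are smooth on $\overline\Omega$. If $z$ is not an eigenvalue, then $D-z:H^{s+1}_T\to H^s$ is an isomorphism for every integer $s\geq0$.

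A positive eigenvalue of $D$ is a *frequency*. For $k>0$ and $0\le q\le n-1$, let $\mathcal E_q(k)$ be the space of smooth forms $u=E+H$ on $\overline\Omega$, with $\deg E=q$ and $\deg H=q+1$, such that
$$dE=kH,\qquad \delta H=kE,\qquad \nu\wedge E=0\ \text{ on }\partial\Omega. \tag{2}$$
Its elements are the *modes of type $q$*. They also satisfy $\delta E=0$ and $dH=0$ in $\Omega$, and $\nu\wedge H=0$ on $\partial\Omega$. We have
$$\ker(D-k)=\bigoplus_{q=0}^{n-1}\mathcal E_q(k). \tag{3}$$
Indeed, if $u\in\ker(D-k)$, then $E=\delta u/k$ and $H=du/k$ add up to $u$ and satisfy (2), and we may split them by degree.

Type $0$ is the Dirichlet problem and type $n-1$ is the Neumann problem, in both cases with eigenvalue $k^2$. For $n=3$ and $q=1$, (2) is the Maxwell system of the abstract.

**Lemma 2.2.** *(Unique continuation.)* If $u=E+H$ is a mode and $H$ vanishes on a nonempty open subset of $\partial\Omega$, then $u=0$.

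*Proof.* On this subset the tangential derivatives of the coefficients of $H$ vanish, so $kE=\delta H=-\iota_\nu\partial_\nu H$. Hence $\iota_\nu E=0$. Since also $\nu\wedge E=0$, we get $E=0$ there. Extend $u$ by zero to the union of $\Omega$ and a small ball centred at a point of the subset. The extension solves $Du=ku$ in distributions. Its coefficients therefore solve the Helmholtz equation and are real analytic. They vanish on an open set, hence everywhere. ∎

### 2.2 Spaces of domains

Fix a domain $\Omega_0$ and an open set $U\subset\mathbb R^n$ that meets $\partial\Omega_0$. Let $\mathcal F$ be the separable Fréchet space of smooth maps $\overline{\Omega_0}\to\mathbb R^n$ that vanish outside $U$. Let $\mathcal X$ be the set of smooth embeddings $\Phi:\overline{\Omega_0}\to\mathbb R^n$ with $\Phi-\mathrm{id}\in\mathcal F$. It is open in $\mathrm{id}+\mathcal F$. We write
$$\Omega_\Phi=\Phi(\Omega_0),\qquad \Gamma_\Phi=\Phi(\partial\Omega_0\cap U),$$
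and we denote the spaces of modes on $\Omega_\Phi$ by $\mathcal E_q(\Phi,k)$. The choice $U=\mathbb R^n$ allows all deformations. A small $U$ allows only a small patch of the wall to move.

Let $S$ be a compact smooth $\ell$-manifold, possibly with boundary. An *$\ell$-parameter family* is a smooth map $S\times\overline{\Omega_0}\to\mathbb R^n$, $(p,x)\mapsto\Phi_p(x)$, with $\Phi_p\in\mathcal X$ for all $p$. For fixed $S$ these families form a Baire space in the $C^\infty$ topology. A property is *generic* if it holds outside a meagre set. We call $Z\subset\mathcal X$ *$\ell$-negligible* if, for every such $S$, a generic family avoids $Z$. Countable unions of $\ell$-negligible sets are $\ell$-negligible, and $0$-negligible sets are meagre.

A map defined on an open subset of $\mathcal X\times\mathbb R^N$ is called *smooth* if it is locally the restriction of a smooth map on an open subset of the Banach space $C^j(\overline{\Omega_0},\mathbb R^n)\times\mathbb R^N$, for some $j$. A zero of a smooth map into $\mathbb R^c$ is *regular* if the partial derivative with respect to $\Phi$, a linear map $\mathcal F\to\mathbb R^c$, is surjective there. Surjectivity is an open condition.

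The next two lemmas are versions of standard results. Their proofs are in the appendix.

**Lemma 2.3.** *(Transversality.)* Let $G$ be a smooth map from an open subset of $\mathcal X\times\mathbb R^N$ to $\mathbb R^c$. If $c>\ell+N$, then the projection to $\mathcal X$ of the set of regular zeros of $G$ is $\ell$-negligible.

**Lemma 2.4.** *(Spectral charts.)* Let $k_0$ be a frequency of $\Omega_{\Phi_0}$. There are an open neighbourhood $\mathcal N$ of $\Phi_0$ and a bounded open interval $I\subset(0,\infty)$ containing $k_0$ such that the spaces
$$\mathcal W_q(\Phi)=\bigoplus_{k\in I}\mathcal E_q(\Phi,k),\qquad \mathcal W(\Phi)=\bigoplus_q\mathcal W_q(\Phi)$$
have the following properties.

*(a)* $\mathcal W_q(\Phi_0)=\mathcal E_q(\Phi_0,k_0)$ for all $q$.

*(b)* For $\Phi\in\mathcal N$ there is a linear isomorphism $y\mapsto y_\Phi$ from $\mathcal W(\Phi_0)$ to $\mathcal W(\Phi)$. It preserves the summands $\mathcal W_q$, takes real forms to real forms, and is the identity for $\Phi=\Phi_0$.

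*(c)* For each $y$, the map $\Phi\mapsto\Phi^*y_\Phi$ is smooth with values in $C^2(\overline{\Omega_0})$.

We call $(\mathcal N,I)$ a *chart centred at* $(\Phi_0,k_0)$. All our parameter spaces are second countable, so every open cover of any subset has a countable subcover.

### 2.3 Shape derivatives

Fix a chart and a point $\Phi\in\mathcal N$, not necessarily its centre. Write $\Omega,\Gamma,\mathcal W$ for $\Omega_\Phi,\Gamma_\Phi,\mathcal W(\Phi)$. Suppose that $u=y_\Phi=E+H$ is a mode of frequency $k\in I$.

Given a real $V\in C_c^\infty(\Gamma)$, choose a smooth vector field $X$ on $\overline\Omega$ with $X=V\nu$ on $\partial\Omega$ and $X\circ\Phi\in\mathcal F$. We call $X$ a *variation with normal speed $V$*. Put $f_t=\mathrm{id}+tX$ and $u_t=y_{f_t\circ\Phi}$. The *shape derivative* of $u$ is
$$u'=\frac{d}{dt}\Big|_{t=0}f_t^*u_t-\mathcal L_Xu\ \in C^2(\overline\Omega),$$
where $\mathcal L_X$ is the Lie derivative. At interior points, $u'(x)=\partial_tu_t(x)|_{t=0}$. On the boundary, in Cartesian components,
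$$\frac{d}{dt}\Big|_{t=0}u_t(f_t(x))=u'(x)+V(x)\,\partial_\nu u(x). \tag{4}$$

The form $(D-k)u_t$ lies in $\mathcal W(f_t\circ\Phi)$ and vanishes at $t=0$. Expanding it in a basis supplied by Lemma 2.4 and differentiating gives
$$(D-k)u'\in\mathcal W. \tag{5}$$
Moreover, $\nu\wedge f_t^*u_t=0$ on $\partial\Omega$ for all $t$. Since $\mathcal L_Xu=d\iota_Xu+k\iota_XH$, we obtain
$$\nu\wedge u'=-\nu\wedge d\iota_Xu-kVH=\nabla V\wedge u+Vb\quad\text{on }\partial\Omega. \tag{6}$$
Here $\nabla V$ is the tangential gradient and $b=-\nu\wedge d(\iota_\nu u)-kH$, for any smooth extension of $\nu$. The form $b$ is independent of $V$ and satisfies $\nu\wedge b=0$.

The shape derivative is real linear in $X$. We extend it complex linearly. Then (5) and (6) hold for complex $V$ as well.

The following formula is well known for the Maxwell system; compare [11].

**Lemma 2.5.** *(Hadamard formula.)* Take a chart centred at $(\Phi,k)$ and a real $L^2$-orthonormal basis $u_a=E_a+H_a$ of $\mathcal E_q(\Phi,k)$. Let $M_q(\Psi)$ be the matrix of $D$ on $\mathcal W_q(\Psi)$ in the basis $(u_a)_\Psi$. Then $M_q$ is real and smooth, and its derivative at $\Phi$ along a variation with normal speed $V$ is
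$$(\dot M_q)_{ba}=-k\int_\Gamma V\big(\langle H_a,H_b\rangle-\langle E_a,E_b\rangle\big).$$

*Proof.* Reality and smoothness follow from Lemma 2.4. Differentiating the definition of $M_q$ gives $(D-k)u_a'=\sum_b(\dot M_q)_{ba}u_b$. Pair this with $u_b$. By (1) and $\nu\wedge u_b=0$,
$$(\dot M_q)_{ba}=\int_{\partial\Omega}\langle\nu\wedge u_a',u_b\rangle .$$
Put $\alpha=\iota_Xu_a$, so that $\nu\wedge\alpha=Vu_a$ on the boundary. Two further applications of (1) give
$$\int_{\partial\Omega}\langle\nu\wedge d\alpha,u_b\rangle=-\int_\Omega\langle d\alpha,\delta u_b\rangle=-\int_{\partial\Omega}\langle\nu\wedge\alpha,\delta u_b\rangle=-k\int_\Gamma V\langle u_a,E_b\rangle .$$
By (6), $(\dot M_q)_{ba}=k\int_\Gamma V(\langle u_a,E_b\rangle-\langle H_a,u_b\rangle)$, which is the stated formula. ∎

## 3 The pressure forms

In this section we define the hierarchy and prove its two basic properties. A *decomposable $r$-form* will mean a product $\eta=\eta_1\wedge\dots\wedge\eta_r$ of real constant $1$-forms. For $r=0$ it means a real number. For such an $\eta$ and arbitrary forms $u,v$, define the *pressure form*
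$$B^q_\eta(u,v)=\langle\eta\wedge u_{[q+1]},\eta\wedge v_{[q+1]}\rangle-\langle\eta\wedge u_{[q]},\eta\wedge v_{[q]}\rangle .$$
For $\eta=1$ this is the expression in the Hadamard formula.

Let $0\le q\le q'\le n-1$. A *resonant pair of type $(q,q')$* on $\Omega_\Phi$ consists of nonzero modes $u\in\mathcal E_q(\Phi,k)$ and $v\in\mathcal E_{q'}(\Phi,k)$ of the same frequency. If $q<q'$, we require both modes to be real. If $q=q'$, they may be complex and may coincide. Put
$$R_\eta(u,v)=\begin{cases}B^q_\eta(u,v)&\text{if }q=q',\\[2pt] B^q_\eta(u,u)-B^{q'}_\eta(v,v)&\text{if }q<q'.\end{cases}$$
Once the type is fixed, $R_\eta$ is a quadratic polynomial in the values of two arbitrary forms at a point. We write $dR_\eta$ for its differential at $(u,v)$.

The *depth* of a resonant pair is the least $r$ such that $R_\eta(u,v)$ is not identically zero on $\Gamma_\Phi$ for some decomposable $r$-form $\eta$. We call $\Phi$ *exceptional* if it has a resonant pair of positive depth.

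**Example 3.1.** The cube $(0,\pi)^3$ is not smooth, but it illustrates the definition. In vector notation, the fields $E=(0,0,\sin x\sin y)$ and $\tilde E=(0,\sin x\sin z,0)$ define Maxwell modes of frequency $\sqrt2$. On the face $x=0$ both fields vanish, while
$$\sqrt2\,H=(0,-\sin y,0),\qquad\sqrt2\,\tilde H=(0,0,\sin z).$$
Thus $R_1=0$ on the whole face. For $\eta=dy+dz$ we get $R_\eta=-\frac12\sin y\sin z$. Relative to this face, the pair has depth one.

**Lemma 3.2.** *(The depth is finite.)* Every resonant pair of type $(q,q')$ has depth at most $n-q$.

*Proof.* Write $u=E+H$ and $v=\tilde E+\tilde H$. Suppose that $R_\eta(u,v)=0$ on $\Gamma=\Gamma_\Phi$ for all decomposable $\eta$ of degrees $n-q$ and $n-q-1$. We identify $n$-forms with scalars. Note that a $j$-form at a point is zero if its product with every decomposable $(n-j)$-form is zero.

First let $q=q'$, and fix $x\in\Gamma$. If $\deg\eta=n-q$, then $\eta\wedge H=0$, so
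$$(\eta\wedge E(x))\,(\eta\wedge\tilde E(x))=0 .$$
Both factors are polynomials in $\eta_1,\dots,\eta_{n-q}$, so one of them vanishes identically. Hence $E(x)=0$ or $\tilde E(x)=0$. For $\deg\eta=n-q-1$ the hypothesis now reads $(\eta\wedge H(x))(\eta\wedge\tilde H(x))=0$. In the same way, $H(x)=0$ or $\tilde H(x)=0$. So either $H$ vanishes on all of $\Gamma$, or $\tilde H$ vanishes on the nonempty open subset where $H\neq0$. Both alternatives contradict Lemma 2.2.

Now let $q<q'$, so that the modes are real. For $\deg\eta=n-q$ we have $R_\eta=-|\eta\wedge E|^2$, and hence $E=0$ on $\Gamma$. For $\deg\eta=n-q-1$ we then have
$$R_\eta=|\eta\wedge H|^2+|\eta\wedge\tilde E|^2 .$$
Hence $H=0$ on $\Gamma$, again contradicting Lemma 2.2. ∎

For a nonzero real vector $\xi$ tangent to the boundary at $x$, define two operators on forms at $x$:
$$P_\xi w=|\xi|^{-2}\iota_\xi(\xi\wedge w),\qquad S_\xi w=|\xi|P_\xi w+i\,\xi\wedge\iota_\nu w .$$
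Both preserve degrees. The operator $P_\xi$ is the orthogonal projection onto $\ker\iota_\xi$. It commutes with $\iota_\nu$ and with multiplication by $\nu$, and it satisfies $\xi\wedge P_\xi w=\xi\wedge w$. We will see in Section 4 that $S_\xi$ describes the response of a mode to a ripple of the wall in the direction $\xi$.

**Lemma 3.3.** *(Passing between levels.)* Let $(u,v)$ be a resonant pair of depth $r\ge1$. There are a point $x_0\in\Gamma_\Phi$, a unit tangent vector $\xi_0$ at $x_0$, and a decomposable $(r-1)$-form $\eta$ such that
$$dR_\eta(S_{\xi_0}u,S_{\xi_0}v)\ne0\quad\text{at }x_0 .$$

*Proof.* Choose $x_0$ and a decomposable $r$-form $\theta$ with $R_\theta(u,v)\neq0$ at $x_0$. All computations below take place at $x_0$. Since $\nu\wedge u=\nu\wedge v=0$, we may replace the factors of $\theta$ by their tangential parts. By the Gram–Schmidt process we may then write $\theta=\xi\wedge\eta$, where $\xi$ is a unit tangent vector, $\eta$ is decomposable, and $\iota_\xi\eta=0$.

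The last condition implies that $P_\xi$ commutes with multiplication by $\eta$. Also $\langle P_\xi\alpha,\beta\rangle=\langle\xi\wedge\alpha,\xi\wedge\beta\rangle$ for all $\alpha,\beta$. Therefore
$$B^j_\eta(P_\xi\alpha,\beta)=B^j_\eta(\alpha,P_\xi\beta)=B^j_\theta(\alpha,\beta)$$
for every $j$. Since $S_\xi+S_{-\xi}=2P_\xi$, both cases of the definition of $R_\eta$ give
$$dR_\eta(S_\xi u,S_\xi v)+dR_\eta(S_{-\xi}u,S_{-\xi}v)=4R_\theta(u,v)\neq0 .$$
So one of $\pm\xi$ serves as $\xi_0$. ∎

## 4 Rapidly oscillating deformations

We now show that exceptional domains are rare. We keep the notation of Section 2.3.

Let $\varphi$ be a smooth real function on $\partial\Omega$, and put $\xi=\nabla\varphi$. Let $\chi\in C_c^\infty(\Gamma)$ be such that $\xi\ne0$ on its support. For $\tau\ge1$, consider a complex variation with normal speed
$$V_\tau=\tau^{-1}\chi e^{i\tau\varphi}.$$

**Lemma 4.1.** *(Response to a ripple.)* Let $u\in\mathcal W$ be a mode of frequency $k\in I$, and let $u'_\tau$ be its shape derivative along this variation. There are forms $h_\tau\in\mathcal W$ such that
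$$\big\|u'_\tau+\chi e^{i\tau\varphi}S_\xi u-h_\tau\big\|_{L^2(\partial\Omega)}=O(\tau^{-1/2})\qquad(\tau\to\infty).$$

*Proof.* By (6),
$$\nu\wedge u'_\tau=e^{i\tau\varphi}\big(i\chi\,\xi\wedge u+\tau^{-1}b_1\big),\qquad b_1=\nabla\chi\wedge u+\chi b, \tag{7}$$
and $\nu\wedge b_1=0$. We construct a boundary layer with the same boundary data.

In a collar of $\partial\Omega$, let $\rho$ be the distance to the boundary and $\pi$ the nearest point projection. Over a neighbourhood of $\operatorname{supp}\chi$ on which $\xi\neq0$, set
$$\psi=i\,\varphi\circ\pi-\rho\,|\xi|\circ\pi .$$
On the boundary, $d\psi$ equals $\zeta=i\xi+|\xi|\nu$, and $\langle\zeta,\zeta\rangle=0$. Define on $\partial\Omega$
$$\alpha_0=-\chi\,\zeta\wedge P_\xi\iota_\nu u,\qquad\alpha_1=\iota_\nu b_1 .$$
The form $P_\xi\iota_\nu u$ is annihilated by $\iota_\xi$ and $\iota_\nu$, hence by $\iota_\zeta$. Consequently
$$\zeta\wedge\alpha_0=0,\qquad\iota_\zeta\alpha_0=0. \tag{8}$$
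Expanding $\zeta$ and using $u=\nu\wedge\iota_\nu u$, we also get
$$\alpha_0=-\chi S_\xi u,\qquad\nu\wedge\alpha_0=i\chi\,\xi\wedge u,\qquad\nu\wedge\alpha_1=b_1. \tag{9}$$

Extend $\alpha_0$ and $\alpha_1$ smoothly to $\overline\Omega$, with compact support in the part of the collar over $\operatorname{supp}\chi$. Put
$$w_\tau=e^{\tau\psi}(\alpha_0+\tau^{-1}\alpha_1).$$
Then, uniformly in $\tau\geq1$,
$$(D-k)w_\tau=e^{\tau\psi}\big(\tau(d\psi\wedge\alpha_0-\iota_{d\psi}\alpha_0)+O(1)\big).$$
By (8), the coefficient of $\tau$ vanishes on the boundary, so it is $O(\rho)$. On the support of $w_\tau$ we have $\operatorname{Re}\psi\le-c\rho$ for some $c>0$. Thus $|(D-k)w_\tau|\le C(1+\tau\rho)e^{-c\tau\rho}$, and
$$\|(D-k)w_\tau\|_{L^2(\Omega)}=O(\tau^{-1/2}).$$

By (7) and (9), the difference $z_\tau=u'_\tau-w_\tau$ belongs to $H^1_T$. Let $Q$ be the orthogonal projection onto $\mathcal W^\perp$ in the Hilbert space $L^2(\Omega)$. By (3), $\mathcal W$ is a sum of eigenspaces of $D$, so $Q$ commutes with $D$. Hence (5) gives
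$$(D-k)Qz_\tau=-Q(D-k)w_\tau .$$
Since $\ker(D-k)\subset\mathcal W$, Theorem 2.1 yields $\|Qz_\tau\|_{H^1}=O(\tau^{-1/2})$. By the trace theorem, the same bound holds in $L^2(\partial\Omega)$.

Put $h_\tau=z_\tau-Qz_\tau$. Then $u'_\tau=w_\tau+h_\tau+Qz_\tau$, and on the boundary $w_\tau=-\chi e^{i\tau\varphi}S_\xi u+O(\tau^{-1})$ by (9). ∎

We will need no bound on $h_\tau$. It is enough that these forms lie in a fixed finite-dimensional space.

**Proposition 4.2.** *(Infinitely many conditions.)* Fix a chart and $\Phi\in\mathcal N$. Suppose that $(u,v)=(y_\Phi,\tilde y_\Phi)$ is a resonant pair of depth $r\ge1$. Then there is a decomposable $(r-1)$-form $\eta$ such that the map
$$\Psi\longmapsto R_\eta(y_\Psi,\tilde y_\Psi)\circ\Psi\,\big|_{\partial\Omega_0\cap U} \tag{10}$$
has a derivative of infinite rank at $\Phi$.

*Proof.* By Lemma 2.4, (10) is smooth with values in the bounded continuous functions. Take $x_0,\xi_0,\eta$ from Lemma 3.3. Put $\varphi(x)=\langle\xi_0,x\rangle$, so that $\xi(x_0)=\xi_0$, and choose $\chi$ as above with $\chi(x_0)=1$. The continuous function
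$$\sigma=\chi\, dR_\eta(S_\xi u,S_\xi v)$$
does not vanish at $x_0$.

Let $L$ be the derivative of (10) at $\Phi$. We regard its values as functions on $\Gamma$, and we extend it complex linearly. By (4), its value on the variation with normal speed $V_\tau$ is
$$dR_\eta\big(u'_\tau+V_\tau\partial_\nu u,\ v'_\tau+V_\tau\partial_\nu v\big).$$
Since $V_\tau=O(\tau^{-1})$, Lemma 4.1 shows that this equals
$$-e^{i\tau\varphi}\sigma+g_\tau+O(\tau^{-1/2})\quad\text{in }L^2(\Gamma),$$
where $g_\tau$ lies in the finite-dimensional space $\{dR_\eta(h,\tilde h):h,\tilde h\in\mathcal W\}$.

Suppose that $L$ has finite rank. Then the distance from $e^{i\tau\varphi}\sigma$ to a fixed finite-dimensional subspace of $L^2(\Gamma)$ tends to zero. Since $\nabla\varphi\ne0$ on the support of $\sigma$, the Riemann–Lebesgue lemma shows that $e^{i\tau\varphi}\sigma\to0$ weakly. So its projection onto that subspace also tends to zero. It follows that $\|e^{i\tau\varphi}\sigma\|_{L^2}\to0$. This is impossible, because the norm equals $\|\sigma\|_{L^2}>0$. ∎

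**Theorem 4.3.** *(Exceptional domains have infinite codimension.)* The set of exceptional $\Phi\in\mathcal X$ is $\ell$-negligible for every $\ell$.

*Proof.* The pairs $(\Phi,k)$ with $k$ a frequency of $\Omega_\Phi$ are covered by countably many sets $\mathcal N\times I$ coming from charts. Fix one of these charts, with centre $(\Phi_0,k_0)$. Fix also a type $(q,q')$ and an integer $r\ge1$. Identify $\mathcal W(\Phi_0)^2$ with $\mathbb R^N$, and set
$$Z=\{(\Phi,y,\tilde y)\in\mathcal N\times\mathbb R^N:\ (y_\Phi,\tilde y_\Phi)\text{ is a resonant pair of type }(q,q')\text{ and depth }r\}.$$
By Lemma 3.2, every exceptional $\Phi$ lies in the projection of one of these countably many sets. It suffices to show that the projection of $Z$ is $\ell$-negligible.

Let $c=\ell+N+1$. Take a point of $Z$, and let $\eta$ be given by Proposition 4.2. The image of the derivative of (10) is an infinite-dimensional space of continuous functions. Hence there are $c$ real functionals, each the real or imaginary part of a point evaluation, that are linearly independent on this image. Apply them to (10), and let $y,\tilde y$ vary as well. This gives a smooth map $G:\mathcal N\times\mathbb R^N\to\mathbb R^c$.

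Since $\deg\eta=r-1$, the map $G$ vanishes on all of $Z$, by the definition of depth. Its derivative with respect to $\Phi$ is surjective at the chosen point, and therefore nearby. Thus every point of $Z$ has a neighbourhood in which $Z$ consists of regular zeros of a smooth map to $\mathbb R^c$. Countably many of these neighbourhoods cover $Z$, and Lemma 2.3 completes the proof. ∎

## 5 Applications

Away from the exceptional set, the Hadamard formula has large rank. The count below is Hopf's classical argument on bilinear maps without zero divisors. It is the reason for allowing complex modes in a resonant pair.

**Lemma 5.1.** *(Rank of the first variation.)* Suppose that $\Phi$ is not exceptional and that $\dim\mathcal E_q(\Phi,k)=m\ge1$. Then the map $M_q$ of Lemma 2.5 has a derivative of rank at least $2m-1$ at $\Phi$.

*Proof.* By Lemma 2.5, the rank is at least the dimension $c$ of the span of the real functions $B^q_1(u_a,u_b)|_\Gamma$. Their complex span has complex dimension $c$. So $(u,v)\mapsto B^q_1(u,v)|_\Gamma$ defines a complex bilinear map $\mathbb C^m\times\mathbb C^m\to\mathbb C^c$. Since $\Phi$ is not exceptional, this map is nonzero whenever $u\ne0$ and $v\neq0$. Its coordinates thus give $c$ hyperplane sections of the Segre variety $\mathbb P^{m-1}\times\mathbb P^{m-1}$ with no common point. This variety has dimension $2m-2$, so $c\ge2m-1$. ∎

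**Theorem 5.2.** *(Multiplicities in generic families.)* For a generic $\ell$-parameter family $(\Phi_p)_{p\in S}$, we have
$$\dim\mathcal E_q(\Phi_p,k)\le1+\frac\ell2$$
for all $p\in S$, all $k>0$ and all $0\le q\le n-1$.

*Proof.* Fix $q$ and an integer $m$ with $2m-2>\ell$. Let $Y\subset\mathcal X\times\mathbb R$ consist of the pairs $(\Phi,k)$ such that $\Phi$ is not exceptional, $k>0$ and $\dim\mathcal E_q(\Phi,k)=m$. By Theorem 4.3, it suffices to show that the projection of $Y$ is $\ell$-negligible.

Take a chart $(\mathcal N,I)$ centred at a point of $Y$. For $\Psi\in\mathcal N$, the space $\mathcal W_q(\Psi)$ has dimension $m$. Hence $M_q(\Psi)=\kappa\,\mathrm{Id}$ for every $(\Psi,\kappa)\in Y\cap(\mathcal N\times I)$. By Lemma 5.1, there is a linear map $T$ from real $m\times m$ matrices to $\mathbb R^{2m-1}$ such that $T\circ M_q$ has surjective derivative at the centre. Near the centre, $Y$ therefore consists of regular zeros of
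$$G(\Psi,\kappa)=T\big(M_q(\Psi)-\kappa\,\mathrm{Id}\big).$$
Since $2m-1>\ell+1$, Lemma 2.3 applies with $N=1$. Countably many such neighbourhoods cover $Y$. ∎

Taking $n=3$, $q=1$ and $\ell\in\{0,1\}$ answers the question in the introduction.

**Corollary 5.3.** *(Generic simplicity and non-crossing for Maxwell cavities.)* Let $\Omega_0\subset\mathbb R^3$ be any domain, and let $U$ be any open set that meets its boundary.

*(a)* For a generic $\Phi\in\mathcal X$, every positive Maxwell eigenvalue of $\Omega_\Phi$ is simple.

*(b)* For a generic smooth path $(\Phi_p)_{p\in[0,1]}$ in $\mathcal X$, every positive Maxwell eigenvalue of $\Omega_{\Phi_p}$ is simple for every $p\in[0,1]$.

We next separate frequencies of different types. For $n=3$, this says that the positive Maxwell, Dirichlet and Neumann spectra of a generic domain are pairwise disjoint.

**Theorem 5.4.** *(Simplicity across all degrees.)* For a generic $\Phi\in\mathcal X$, every positive eigenvalue of $D$ on $\Omega_\Phi$ is simple.

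*Proof.* Fix $q<q'$. Let $Y$ be the set of pairs $(\Phi,k)$ such that $\Phi$ is not exceptional and both $\mathcal E_q(\Phi,k)$ and $\mathcal E_{q'}(\Phi,k)$ have dimension one. By (3), Theorem 4.3 and the case $\ell=0$ of Theorem 5.2, it suffices to show that the projection of $Y$ is meagre.

Take a chart centred at a point of $Y$, and let $u,v$ be real unit modes spanning the two spaces. Now $M_q$ and $M_{q'}$ are scalar functions, and $G=M_q-M_{q'}$ vanishes on the projection of $Y\cap(\mathcal N\times I)$. By Lemma 2.5, the derivative of $G$ at the centre, along a variation with normal speed $V$, is
$$-k\int_\Gamma V\,R_1(u,v).$$
The pair $(u,v)$ has depth zero, so this derivative is nonzero for some $V$. After shrinking $\mathcal N$, all zeros of $G$ are regular. Apply Lemma 2.3 with $c=1$ and $\ell=N=0$, and cover $Y$ by countably many such charts. ∎

**Corollary 5.5.** *(Hodge Laplacians.)* For a generic $\Phi\in\mathcal X$ and every $0\le q\le n$, the Hodge Laplacian on $q$-forms on $\Omega_\Phi$ has only simple positive eigenvalues. This holds both for relative and for absolute boundary conditions.

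*Proof.* Let $\omega$ be a $q$-form with $D^2\omega=k^2\omega$, where $k>0$. Suppose that it satisfies the relative conditions $\nu\wedge\omega=0$ and $\nu\wedge\delta\omega=0$. Then $u=\omega+k^{-1}D\omega$ lies in $H^1_T$ and satisfies $Du=ku$. The map $\omega\mapsto u$ is injective, since $u_{[q]}=\omega$. So Theorem 5.4 gives the relative case. The Hodge star exchanges relative and absolute conditions. ∎

## 6 Concluding remarks

For $m=2$, Lemma 5.1 shows that the first variation produces every real symmetric $2\times2$ matrix. Thus double frequencies of a fixed type satisfy the strong Arnold hypothesis of [4] outside a set of infinite codimension.

For larger $m$ our bound is probably not optimal. The von Neumann–Wigner count predicts that multiplicity $m$ requires $m(m+1)/2-1$ parameters, while Theorem 5.2 gives $2m-2$. The resulting bounds on multiplicities agree for families with at most three parameters. The full count would follow from the next statement, which we have not proved.

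**Conjecture 6.1.** Outside a set of $\Phi$ that is $\ell$-negligible for every $\ell$, the following holds. For every basis $u_1,\dots,u_m$ of every space $\mathcal E_q(\Phi,k)$, the functions $B_1^q(u_a,u_b)$ with $a\le b$ are linearly independent on $\Gamma_\Phi$.

The obstacle is Lemma 3.2. Its proof uses that the relation at the top of the hierarchy is a product of two linear factors, and a general relation among three or more modes need not factor.

## Appendix: Proofs for Section 2

*Proof of Lemma 2.3.* At a regular zero, choose $X_1,\dots,X_c\in\mathcal F$ such that the derivatives of $G$ in these directions form a basis of $\mathbb R^c$. This remains true on an open neighbourhood $O$. Choose a smaller neighbourhood $C\times K\subset O$, with $C$ closed in $\mathcal X$ and $K\subset\mathbb R^N$ compact. Countably many such sets cover the regular zeros.

It therefore suffices to consider the set of families for which there are $p\in S$ and $y\in K$ with $\Phi_p\in C$ and $G(\Phi_p,y)=0$. This set is closed, because $S\times K$ is compact. We show that its complement is dense.

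Given a family and a small $\theta\in\mathbb R^c$, put $\Phi_p^\theta=\Phi_p+\sum_j\theta_jX_j$. Consider
$$\{(p,y,\theta):\ (\Phi_p^\theta,y)\in O,\ G(\Phi_p^\theta,y)=0\}.$$
Apply the implicit function theorem separately over the interior and the boundary of $S$. It shows that this set is a union of two smooth manifolds of dimension at most $\ell+N<c$. Its projection to the $\theta$-space has measure zero. Any small $\theta$ outside the projection gives a family in the complement. ∎

*Proof of Lemma 2.4.* Fix an integer $s>n/2+2$, so that $H^s\subset C^2(\overline{\Omega_0})$. Pull $D$ back to $\Omega_0$ by setting
$$D_\Phi=\Phi^*D(\Phi^{-1})^*=d+\delta_\Phi .$$
The coefficients of $D_\Phi$ are smooth functions of the first and second derivatives of $\Phi$, and its boundary condition is independent of $\Phi$. Hence $D_\Phi:H^{s+1}_T\to H^s$ depends smoothly on $\Phi$ in the $C^{s+2}$ norm.

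Choose a bounded open interval $I\ni k_0$ whose closure lies in $(0,\infty)$ and contains no other eigenvalue of $D_{\Phi_0}$. Let $\gamma$ be the positively oriented circle with diameter $\overline I$. By Theorem 2.1, for $\Phi$ near $\Phi_0$ the operators
$$\Pi_\Phi=\frac1{2\pi i}\oint_\gamma(z-D_\Phi)^{-1}dz,\qquad T_\Phi=\frac1{2\pi i}\oint_\gamma z^{-1}(z-D_\Phi)^{-1}dz$$
are defined and depend smoothly on $\Phi$ as maps $H^s\to H^{s+1}$. The first is the spectral projection onto $\Phi^*\mathcal W(\Phi)$. The second vanishes on $\ker\Pi_\Phi$ and multiplies an eigenform with eigenvalue $k\in I$ by $k^{-1}$.

By (2) and (3), the operator
$$\Pi_{\Phi,q}\,u=(\delta_\Phi T_\Phi u)_{[q]}+(dT_\Phi u)_{[q+1]}$$
is a projection of $H^s$ onto $\Phi^*\mathcal W_q(\Phi)$. It depends smoothly on $\Phi$ and commutes with complex conjugation. If two projections are sufficiently close in norm, each maps the range of the other isomorphically onto its own range. So, on a small neighbourhood $\mathcal N$, we may define
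$$y_\Phi=(\Phi^{-1})^*\,\Pi_{\Phi,q}\,\Phi_0^*y\qquad\text{for }y\in\mathcal W_q(\Phi_0),$$
and extend linearly. Properties (a)–(c) follow. ∎
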